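\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\qG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bX}{\bm{X}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\toP}{\stackrel{\mathbb{P}}{\longrightarrow}}

\begin{document}

\title{Sum and product rules for random matrices\\ from a single estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum rule of Rogers identifies the limiting quaternionic Green's function of a deterministic matrix plus a random matrix with independent pairs of entries. It is proved here by one computation, in which the residual of the limiting equation is tested against itself and a pair of entries is resampled. No self-averaging estimate, cumulant expansion, truncation or Gaussian comparison is needed, and every positive regulariser is allowed. The same computation gives the product rule, whose original formula turns out to need a correction.
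\end{abstract}

\section{Introduction}

One of the oldest tasks of random matrix theory is to describe how noise changes the eigenvalues $\lambda_1,\dots,\lambda_N$ of a large matrix $X$, as recorded by the spectral density
\[
\varrho(\lambda;X)=\frac1N\sum_k\delta(\lambda-\lambda_k)\,.
\]
For a deterministic Hermitian matrix plus a Wigner matrix, the answer is the Pastur equation \cite{Pastur}. Without Hermiticity it is usual to double the matrix and work with a regularised Green's function whose values are quaternions \cite{FZ,JNPZ}. In this setting Rogers \cite{Rogers} obtained the \emph{sum rule}, a Pastur equation in which neither summand need be Hermitian and the deterministic one need not be normal or bounded. He also stated a rule for products, and interpreted the regularisation as a random perturbation.

The proof in \cite{Rogers} follows the method of Khorunzhy, Khoruzhenko and Pastur \cite{KKP} and has two probabilistic parts. First, a martingale decomposition and Burkholder's inequality show that the Green's function is close to its mean. Then an approximate integration by parts in the complex entries gives an equation for that mean. Related limits have since been obtained for Laplacian matrices, by concentration and comparison with Gaussian matrices \cite{BCC}, and by truncation and estimates on the diagonal blocks of the resolvent \cite{OYZ}. The limiting equation is now well understood as a subordination relation of free probability \cite{BYZ}.

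The aim of this paper is to give a proof with only one probabilistic part. The mean of the Green's function never appears. Instead, we insert the \emph{random} Green's function into the equation it is expected to solve, and write the squared modulus of the residual as a trace. Exchanging one pair of entries with an independent copy shows that this trace has small expectation. The estimates use only the resolvent identity, the resolvent bound, and the fact that a matrix of bounded rank has a small normalised trace. Self-averaging comes out as a consequence.

The ingredients have precedents. Estimating moments of the error in a self-consistent equation is the strategy of Lee and Schnelli \cite{LS} and of He, Knowles and Rosenthal \cite{HKR}. The latter work is the closest to ours in method. It treats Hermitian matrices with all moments finite, and reaches much finer scales by cumulant expansions and self-improving bounds. The test matrix there is deterministic. Ours is random, so that the quantity estimated is already the residual of the $2\times2$ equation. Resampling in place of differentiation belongs to Stein's method \cite{Stein,Chatterjee}, and Tropp \cite{Tropp} has recently used it to remove cumulants from Gaussian comparison theorems for matrices. Our contribution is to combine these ideas into a short argument under the hypotheses of \cite{Rogers}.

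One warning is needed. The product rule is false in the form given in Theorem 3 of \cite{Rogers} (we refer throughout to the arXiv version). We give a counterexample, and prove a corrected formula under hypotheses that include the original ones.

Section 2 contains the statements, numbered as in \cite{Rogers}, and the counterexample. The proofs are in Section 3, where the sum rule needs only Section 3.2 and the first proof of Section 3.3. Section 4 comments on the hypotheses and on what is left untreated.

\subsection*{Notation}

We write $\|\cdot\|$ for the spectral norm, and $\tr=N^{-1}\operatorname{Tr}$ for matrices of size $N$ or $2N$. The double of an $N\times N$ matrix $X$ is $\bX=\diag(X,X^\dag)$. For a $2N\times2N$ matrix $Z$, let $Z_{kl}$ be the $2\times2$ submatrix in rows $k,N+k$ and columns $l,N+l$, and put
\[
\av{Z}=\frac1N\sum_{k=1}^N Z_{kk}\,.
\]
A $2\times2$ matrix $g$ acts in dimension $2N$ as $g\otimes I_N$. The entries of $\av Z$ are then the numbers $\tr(EZ)$, where $E$ runs over the four $2\times2$ matrix units. Quaternions are identified with matrices by
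\[
a+bj=\mat{a}{ib}{i\bar b}{\bar a},\qquad a,b\in\mathbb{C}\,.
\]
Given $\tau\in[0,1]$, let $t\cdot g$ be the matrix $g$ with its two diagonal entries multiplied by $\tau$. For quaternions this is the operation $t\cdot(a+bj)=\tau a+bj$ of \cite{Rogers}. Since $t\cdot g$ is a convex combination of $g$ and $-\sigma g\sigma$, where $\sigma=\diag(1,-1)$, we have $\|t\cdot g\|\le\|g\|$.

\section{Main results}

The quaternionic Green's function of $X$ is $\qG(q;X)=\av{(\bX-q)^{-1}}$. For $q=\lambda+\varepsilon j$ with $\varepsilon>0$, block inversion gives $\qG(q;X)=\alpha+\beta j$, where
\begin{equation}\label{ab}
\alpha=\tr Y^\dag(YY^\dag+\varepsilon^2)^{-1},\qquad
\beta=\varepsilon\tr(YY^\dag+\varepsilon^2)^{-1},\qquad Y=X-\lambda\,.
\end{equation}
The regularised spectral density is
\begin{equation}\label{rhoeps}
\varrho_\varepsilon(\lambda;X)=-\frac1\pi\,\partial_{\bar\lambda}\alpha
=\frac1{\pi N}\,\partial_{\bar\lambda}\partial_\lambda\log\det(YY^\dag+\varepsilon^2)\,.
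\end{equation}
Its meaning is explained by the first result of \cite{Rogers}, which is independent of the other two.

\begin{thm}[Perturbation Formula]
If $A$ and $B$ are independent $N\times N$ matrices of independent standard complex Gaussians, then $\E\varrho(\lambda;X+\varepsilon AB^{-1})=\varrho_\varepsilon(\lambda;X)$ for every $N\times N$ matrix $X$ and every $\varepsilon>0$.
\end{thm}

For the sum and product rules, the random matrix is $A_N=N^{-1/2}(\xi_{kl})_{k,l\le N}$, with complex entries subject to the following conditions.
\begin{description}
\item[A1)] Each $\xi_{kl}$ has mean zero.
\item[A2)] Each $\xi_{kl}$ has $\E|\xi_{kl}|^2=1$.
\item[A3)] The moments $\E|\xi_{kl}|^3$ are bounded by a constant $C_\xi$.
\item[A4)] The pairs $(\xi_{kl},\xi_{lk})$, $k\le l$, are independent, and $\E\xi_{kl}\xi_{lk}=\tau\in[0,1]$ for $k\ne l$.
\end{description}
The deterministic matrices $D_N$ will satisfy the first or both of these conditions.
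\begin{description}
\item[D1)] $\qG(q;D_N)$ has a limit $\qG_D(q)$ at each $q=\lambda+\varepsilon j$ with $\varepsilon>0$.
\item[D2)] $\|D_N\|\le1$ for all $N$, and $\sup_N\|D_N^{-1}\|<\infty$.
\end{description}

\begin{thm}[Sum Rule]
Assume A1--A4 and D1, and let $q=\lambda+\varepsilon j$ with $\varepsilon>0$. Exactly one quaternion $g=\alpha+\beta j$ with $\beta\ge0$ solves
\begin{equation}\label{sum}
g=\qG_D(q+t\cdot g)\,,
\end{equation}
and $\qG(q;D_N+A_N)\toP g$.
\end{thm}

This is stated in \cite{Rogers} for $\varepsilon>1$. For products, the unknown ranges over the compact convex set
\begin{equation}\label{C}
\cC=\left\{g=\mat{a}{iu}{iv}{\bar a}\;:\;a\in\mathbb{C},\ \ u,v\ge0,\ \ \|g\|\le\frac1\varepsilon\right\},
\end{equation}
whose quaternions are the elements with $u=v$.

\begin{thm}[Product Rule, corrected]
Assume A1--A4, D1 and D2, and let $q=\lambda+\varepsilon j$ with $\varepsilon>1$. Put
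\[
L=\diag(D_N,I_N),\qquad K=\diag(I_N,D_N^\dag),\qquad \Gamma_N(g)=-\big(q+L(t\cdot g)K\big)^{-1}.
\]
For each $g\in\cC$, the matrices $\av{\Gamma_N(g)}$ and $\av{K\Gamma_N(g)L}$ have limits determined by $\qG_D$. Exactly one $g\in\cC$ solves
\begin{equation}\label{prod}
g=\lim_{N\to\infty}\av{K\Gamma_N(g)L}\,,
\end{equation}
and for this solution
\begin{equation}\label{prodG}
\qG(q;D_NA_N)\toP\lim_{N\to\infty}\av{\Gamma_N(g)}\,.
\end{equation}
\end{thm}

The limits are made explicit in (\ref{entries}) and (\ref{traces}) below. The hypotheses in \cite{Rogers} are D1, the existence of the corresponding limit $\qG_{D^{-1}}$, the bounds $\|D_N\|,\|D_N^{-1}\|<d$, and $\varepsilon>2d$. Because $\qG(q;X)=d^{-1}\qG(q/d;X/d)$, Theorem 3 applied to $D_N/d$ covers all of these cases, and indeed all $\varepsilon>d$.

\subsection*{Example}

The product rule of \cite{Rogers} asserts that $\qG(q;D_NA_N)$ tends to
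\begin{equation}\label{old}
-h^{-1}\qG_D(-qh^{-1})\,,\qquad\text{where}\quad h=t\cdot\tilde g\,,\quad
\tilde g=-q^{-1}\qG_{D^{-1}}(-hq^{-1})\,.
\end{equation}
These are (\ref{prodG}) and (\ref{prod}) with $(L,K)$ replaced by $(\bD_N,I)$. However, the double of $D_NA_N$ is $L\bA_NK$, which in general differs from $\bD_N\bA_N$, since the adjoint reverses products.

The difference survives in the limit. Let the $\xi_{kl}$ be independent standard complex Gaussians, so that $\tau=0$. Let $D_N=D_N^{-1}$ be diagonal, with entries $\pm1$ in limiting proportions $p_\pm>0$. Take $q=\varepsilon j$ with $\varepsilon>4$, so that the hypotheses of \cite{Rogers} hold with $d=2$. As $D_NA_N$ has the same law as $A_N$, the sum rule with zero deterministic part shows that the true limit is $\beta j$, where $\beta>0$ and $\varepsilon\beta+\beta^2=1$.

In (\ref{old}) we have $h=bj$ for some $b\in\mathbb{C}$. Using $(cj)^{-1}=-\bar c^{\,-1}j$, we find that the asserted limit is $\gamma j$, where
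\[
\gamma=\frac{p_+}{\varepsilon+\bar b}+\frac{p_-}{\varepsilon-\bar b}\,,\qquad
b=\frac{p_+}{\varepsilon+\bar b}-\frac{p_-}{\varepsilon-\bar b}\,.
\]
Hence $\varepsilon\gamma+|b|^2=1$ and $\varepsilon b+\gamma\bar b=p_+-p_-$. Suppose that $\gamma=\beta$. The first relation gives $|b|=\beta$, and the second makes $b$ real, since $\beta<\varepsilon$. Then $|p_+-p_-|=\varepsilon\beta+\beta^2=1$, contradicting $p_\pm>0$. So no solution of (\ref{old}) gives the true limit.

\section{Proof of main results}

\subsection{Proof of the perturbation formula}

The argument is a finite-dimensional form of one used by Haagerup and Schultz \cite{HS} for a ratio of free circular operators.

\begin{proof}[Proof of Theorem 1]
Let $Y=X-\lambda$ and $\Sigma=YY^\dag+\varepsilon^2$. The columns of $YB+\varepsilon A$ are independent circular Gaussian vectors with covariance $\Sigma$, so this matrix has the law of $\Sigma^{1/2}B$. By Gram--Schmidt, $|\det B|^2$ is a product of Gamma variables, so its logarithm is integrable. Therefore
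\[
\E\log|\det(Y+\varepsilon AB^{-1})|^2=\E\log|\det(YB+\varepsilon A)|^2-\E\log|\det B|^2=\log\det\Sigma\,.
\]
The same decomposition bounds the first absolute moment locally uniformly in $\lambda$. By Fubini's theorem we may thus apply $(\pi N)^{-1}\partial_{\bar\lambda}\partial_\lambda$, in the sense of distributions, under the expectation. The left side becomes $\E\varrho(\lambda;X+\varepsilon AB^{-1})$ and the right side becomes (\ref{rhoeps}).
\end{proof}

\subsection{Preliminaries and the residual estimate}

Fix $\varepsilon>0$, and call a $2N\times2N$ matrix \emph{regular} if it has the form
\[
Q=\mat{Y}{iP_1}{iP_2}{Y^\dag},\qquad P_1,P_2\ \text{Hermitian},\quad P_1,P_2\ge\varepsilon\,.
\]
The example needed for the sum rule is $Q=q-\bD_N$. We use three elementary facts.
\begin{description}
\item[The resolvent identity.] For invertible matrices, $Z_1^{-1}-Z_2^{-1}=Z_2^{-1}(Z_2-Z_1)Z_1^{-1}$.
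\item[The rank bound.] For any matrix, $|\tr Z|\le N^{-1}\operatorname{rank}(Z)\,\|Z\|$.
\item[The resolvent bound.] If $Q$ is regular, then $\|Q^{-1}\|\le1/\varepsilon$ and $-\av{Q^{-1}}\in\cC$. Indeed, exchanging the block rows of $Q$ gives a matrix $Q'$ with $\operatorname{Im}x^\dag Q'x\ge\varepsilon\|x\|^2$ for all $x$, which proves the first claim. The second is then read off from
\begin{equation}\label{inv}
-Q^{-1}=\mat{-P_2^{-1}Y^\dag U^{-1}}{iV^{-1}}{iU^{-1}}{-U^{-1}YP_2^{-1}},\qquad
\begin{aligned}U&=P_1+YP_2^{-1}Y^\dag,\\ V&=P_2+Y^\dag P_1^{-1}Y.\end{aligned}
\end{equation}
\end{description}
Given a deterministic regular $Q$, write $\bA=\bA_N$ and define
\[
R=(\bA-Q)^{-1},\qquad G=\av R,\qquad M(g)=-(Q+t\cdot g)^{-1}\quad(g\in\cC)\,.
\]
Both $Q-\bA$ and $Q+t\cdot g$ are regular. So $G\in\cC$, and
\begin{equation}\label{lip}
\|R\|,\ \|M(g)\|\le\varepsilon^{-1},\qquad \|M(g)-M(h)\|\le\varepsilon^{-2}\|g-h\|\,.
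\end{equation}
The next lemma contains all the probability in Theorems 2 and 3. Note that $M$ is evaluated at the random point $G$. Implied constants depend only on $\varepsilon$ and $C_\xi$, and matrix errors are measured in spectral norm.

\begin{lem}
Assume A1--A4. For every deterministic $2N\times2N$ matrix $B$ with $\|B\|\le1$,
\[
\E\big|\tr B\big(R-M(G)\big)\big|^2=O(N^{-1/2})\,.
\]
\end{lem}

\begin{proof}
Put $r=\tr B(R-M(G))$, $F=\bar r\,BM(G)$ and $\Phi=RF$. All three are $O(1)$. The resolvent identity gives $R-M(G)=-M(G)(\bA+t\cdot G)R$, and so
\begin{equation}\label{square}
|r|^2=-\tr(\bA+t\cdot G)\Phi\,.
\end{equation}
We show that the two terms on the right nearly cancel in expectation.

Write $\bA=\sum_pW_p$, where $p=\{k,l\}$ runs over unordered pairs, $k=l$ included, and $W_p$ keeps only the entries involving $\xi_{kl}$ or $\xi_{lk}$. The $W_p$ are independent and centred, each occupies at most four rows, and $\E\|W_p\|^3=O(N^{-3/2})$. Let $W_p'$ be a copy of $W_p$ independent of $\bA$, and put $\Delta=W_p'-W_p$. A prime on any other quantity means that $W_p$ has been replaced by $W_p'$.

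The difference $R'-R=-R\Delta R'$ has rank at most four. By the rank bound, the replacement changes $G$ and $\tr BR$ by $O(\|\Delta\|/N)$. By (\ref{lip}) the same holds for $M(G)$, $r$ and $F$. Thus
\begin{equation}\label{incr}
\Phi'-\Phi=-R\Delta\Phi'+R(F'-F)=-R\Delta\Phi+O\big(\|\Delta\|^2+\|\Delta\|/N\big)\,,
\end{equation}
where the second equality uses the bound $\Phi'-\Phi=O(\|\Delta\|)$ given by the first. Now exchange $W_p$ and $W_p'$, which preserves the joint law, and insert (\ref{incr}):
\[
\E\tr W_p\Phi=\E\tr W_p'\Phi'=\E\tr W_p'\big(\Phi+RW_p\Phi-RW_p'\Phi\big)+O(N^{-5/2})\,.
\]
In the error, the rank bound supplies a factor $N^{-1}$ and the moments supply $N^{-3/2}$. The first two terms have expectation zero, as $W_p'$ is centred and independent of $\bA$. Summing over $p$,
\begin{equation}\label{stein}
\E\tr\bA\Phi=-\E\tr S(R)\Phi+O(N^{-1/2})\,,
\end{equation}
where $S$ is the linear map defined on deterministic matrices by $S(Z)=\sum_p\E W_pZW_p$.

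It remains to evaluate $S$. With $\bA_{kl}=N^{-1/2}\diag(\xi_{kl},\overline{\xi_{lk}})$, we have
\[
S(Z)_{kk}=\sum_l\E\bA_{kl}Z_{ll}\bA_{lk}\,,\qquad S(Z)_{kl}=\E\bA_{kl}Z_{lk}\bA_{kl}\quad(k\ne l)\,.
\]
By A2 and A4, each term of the sum with $l\ne k$ equals $N^{-1}\,t\cdot Z_{ll}$. So, for all $k$ and $l$, each entry of $(S(Z)-t\cdot\av Z)_{kl}$ is in modulus at most $2/N$ times the corresponding entry of $Z_{lk}$. The Frobenius norm of $R$ is at most $\sqrt{2N}/\varepsilon$, whence $S(R)=t\cdot G+O(N^{-1/2})$. Substituting this into (\ref{stein}) shows that the expectation of (\ref{square}) is $O(N^{-1/2})$.
\end{proof}

\subsection{Proof of the sum and product rules}

\begin{proof}[Proof of Theorem 2]
Take $Q=q-\bD_N$. Then $G=\qG(q;D_N+A_N)$ lies in the compact set $\cC_0$ of quaternions in $\cC$, as does any solution of (\ref{sum}) with $\beta\ge0$. For $g\in\cC_0$, condition D1 gives
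\[
f_N(g):=\av{M(g)}=\qG(q+t\cdot g;D_N)\longrightarrow f(g):=\qG_D(q+t\cdot g)\,.
\]
By (\ref{lip}) these maps are $\varepsilon^{-2}$-Lipschitz, so the convergence is uniform. Lemma 1, with $B$ running over the $2\times2$ matrix units, now gives
\[
\|G-f(G)\|\toP0\,.
\]
The continuous function $\|g-f(g)\|$ therefore has a zero in $\cC_0$. By compactness it is bounded away from zero outside any neighbourhood of its zero set, so if the zero is unique then $G$ converges to it in probability. For $\varepsilon>1$, uniqueness is immediate from the Lipschitz bound. This completes the proof of the theorem as stated in \cite{Rogers}.

For general $\varepsilon>0$ we adapt the usual uniqueness argument for the Pastur equation (see \cite{HRS} for a general uniqueness theorem). Write $\beta(g)$ for the coefficient of $j$ in $g$. By (\ref{ab}),
\[
\tfrac12\tr M(g)^\dag M(g)=\frac{\beta(f_N(g))}{\varepsilon+\beta(g)}\,.
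\]
For $g,h\in\cC_0$, the resolvent identity shows that the quaternion $w=f_N(g)-f_N(h)$ satisfies $\|w\|^2=\frac12\tr w^\dag M(g)\big(t\cdot(g-h)\big)M(h)$. Applying the Cauchy--Schwarz inequality and letting $N\to\infty$, we get
\[
\|f(g)-f(h)\|^2\le\frac{\beta(f(g))}{\varepsilon+\beta(g)}\;\frac{\beta(f(h))}{\varepsilon+\beta(h)}\;\|g-h\|^2\,.
\]
If $g$ and $h$ are fixed points of $f$, both fractions are less than one, so $g=h$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Write $D=D_N$ and take
\[
Q=L^{-1}qK^{-1}=\mat{\lambda D^{-1}}{i\varepsilon(D^\dag D)^{-1}}{i\varepsilon}{(\lambda D^{-1})^\dag},
\]
which is regular because $\|D\|\le1$. Since the double of $DA_N$ is $L\bA K$,
\[
\qG(q;DA_N)=\av{K^{-1}RL^{-1}}\,,\qquad \Gamma_N(g)=K^{-1}M(g)L^{-1}\,.
\]
By (\ref{lip}) and D2, the maps $M$ and $\Gamma_N$ are Lipschitz on $\cC$, uniformly in $N$.

We first identify the deterministic limits. For $g$ as in (\ref{C}), put
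\[
Y=\lambda+\tau aD,\qquad P=\varepsilon+uDD^\dag,\qquad s=\varepsilon+v,\qquad T=YY^\dag+sP\,.
\]
Apply (\ref{inv}) to $q+L(t\cdot g)K$, for which $P_1=P$, $P_2=s$, $sU=T$ and $sV^{-1}=I-Y^\dag T^{-1}Y$. With $\ell(Z)=\tr ZT^{-1}$, this yields
\begin{equation}\label{entries}
\av{\Gamma_N(g)}=\mat{-\ell(Y^\dag)}{i\ell(P)}{is\,\ell(I)}{-\ell(Y)},\qquad
\av{K\Gamma_N(g)L}=\mat{-\ell(DY^\dag)}{i\ell(P)}{is\,\ell(DD^\dag)}{-\ell(YD^\dag)}.
\end{equation}
Every argument of $\ell$ here is a fixed linear combination of $I$, $D$, $D^\dag$ and $DD^\dag$. If $u>0$, completing the square gives $T=\kappa\big((D-z)(D-z)^\dag+\eta^2\big)$, where $\eta>0$ and
\[
\kappa=\tau^2|a|^2+su,\qquad z=-\tau\bar a\lambda/\kappa,\qquad \kappa\eta^2=s\varepsilon+|\lambda|^2su/\kappa\,.
\]
Writing $\qG(z+\eta j;D)=\alpha+\beta j$, we obtain from (\ref{ab})
\begin{equation}\label{traces}
\ell(I)=\frac{\beta}{\kappa\eta},\qquad
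\ell\big((D-z)^\dag\big)=\overline{\ell(D-z)}=\frac\alpha\kappa,\qquad
\ell\big((D-z)(D-z)^\dag\big)=\frac{1-\eta\beta}{\kappa}\,.
\end{equation}
By D1, both matrices in (\ref{entries}) thus converge to limits determined by $\qG_D$. Points with $u>0$ are dense in $\cC$, so the Lipschitz bounds give uniform convergence on all of $\cC$.

Now let $f(g)=\lim_N\av{M(g)}$, the right side of (\ref{prod}). Its Lipschitz constant is at most $\varepsilon^{-2}<1$. As in the proof of Theorem 2, Lemma 1 shows that $f$ has a unique fixed point $g\in\cC$ and that $G\toP g$. Finally, apply Lemma 1 to constant multiples of $L^{-1}EK^{-1}$, with $E$ a $2\times2$ matrix unit; these matrices are bounded by D2. We get $\qG(q;DA_N)-\av{\Gamma_N(G)}\toP0$, and (\ref{prodG}) follows from the Lipschitz bound on $\Gamma_N$.
\end{proof}

\section{Discussion}

A proof that works with $\E R$ must at some point factorise $\E[(t\cdot G)R]$, and this is why it needs self-averaging. In Lemma 1 the product is never separated. The price is that the test matrix $F$ is random, but it depends on the entries only through normalised traces, and so contributes only the term $\|\Delta\|/N$ in (\ref{incr}).

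The possibility of weakening A3 is raised in \cite{Rogers}, and here this needs no truncation. Since $\Phi$ is bounded, the term $\|\Delta\|^2$ in (\ref{incr}) can be replaced by $\|\Delta\|\min(\|\Delta\|,1)$. The bound in Lemma 1 then becomes a constant, depending only on $\varepsilon$, times
\[
N^{-1/2}+\frac1{N^2}\sum_{k,l\le N}\E|\xi_{kl}|^2\min\big(N^{-1/2}|\xi_{kl}|,1\big)\,.
\]
Theorems 2 and 3 therefore hold with A3 replaced by the requirement that this quantity tend to zero. This is a form of Lindeberg's condition, and it is satisfied whenever the $|\xi_{kl}|^2$ are uniformly integrable.

The correction to the product rule disappears if one formally sets $\varepsilon=0$, as is done in the examples of \cite{Rogers}. In that case $L^{-1}qK^{-1}=\bD_N^{-1}q$, so (\ref{prod}) and (\ref{old}) give the same fixed point equation and the same upper left entry of the Green's function. Justifying the exchange of the limits $N\to\infty$ and $\varepsilon\to0$ requires control of small singular values. That is a separate problem, which neither \cite{Rogers} nor the present paper addresses.

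\end{document}
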